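\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TEQ}{\operatorname{TEQ}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Pol}{\mathsf{P}}
\newcommand{\yb}{\bar y}
\newcommand{\sel}[1]{\langle #1\rangle}

\title{Three Winners or All:\\ The Tournament Equilibrium Set Is PSPACE-Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
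\noindent
Dickey and Terzoglou recently proved that membership in Schwartz's tournament equilibrium set (TEQ) is PSPACE-complete. We strengthen their theorem from one alternative to almost all alternatives at once. Given a tournament and three of its alternatives, it is PSPACE-hard to tell whether TEQ selects exactly these three or selects everything. This gap is the largest possible. In particular, the trivial approximation ratio $N/3$ for the number of winners among $N$ alternatives is optimal unless $\Pol=\PSPACE$. The same construction shows that it is PSPACE-complete to decide whether a tournament has a unique minimal retentive set.

We also study tournaments that are promised to have few winners. With at most seven winners, TEQ can be computed in polynomial time. With exactly fourteen, membership is PSPACE-hard. Under the latter promise, no polynomial-time algorithm can even list $(1/14-\varepsilon)N$ alternatives that include a winner, unless $\Pol=\PSPACE$, although a list of $N/2$ is easy to find.
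\end{abstract}

\section{Introduction}

When a group compares its options two at a time, the record of who beat whom is a \emph{tournament}. An alternative that wins all its comparisons is a \emph{Condorcet winner} and is the natural choice. In its absence, a \emph{tournament solution} narrows the field to a nonempty set of winners; see~\cite{BBH2016} for a survey. A solution is useful to the extent that it discards alternatives. If it is too expensive to evaluate exactly, one may still hope to discard some of the losers, to estimate how many winners there are, or to draw up a short list that contains one.

\paragraph{The tournament equilibrium set.}
We examine these hopes for the tournament equilibrium set (TEQ) of Schwartz~\cite{Schwartz1990}. The \emph{dominators} of an alternative are those that beat it. A nonempty set is \emph{retentive} if, with each of its members, it contains whatever TEQ selects from that member's dominators. TEQ is the union of the minimal retentive sets. Schwartz conjectured that there is always just one such set. The conjecture is false~\cite{BCK2013}, and Brandt and Seedig~\cite{BS2013} gave a counterexample with two minimal retentive sets of twelve alternatives each.

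\paragraph{The complexity question.}
Membership in TEQ was shown to be NP-hard by Brandt, Fischer, Harrenstein, and Mair~\cite{BFHM2010}, and PSPACE-complete by Dickey and Terzoglou~\cite{DT2026}. These theorems concern one designated alternative. They leave room for an efficient algorithm that classifies most alternatives correctly, or that removes at least one loser when nearly everything loses. We show that no such algorithm exists unless $\Pol=\PSPACE$.

\begin{theorem}[Main theorem]\label{thm:main}
There is a polynomial-time algorithm that maps every quantified Boolean formula $\Phi$ to a tournament $T$ with vertex set $V$ and a three-element set $\Delta\subsetneq V$ such that
\[
\TEQ(T)=\begin{cases}\Delta,&\text{if $\Phi$ is true},\\ V,&\text{if $\Phi$ is false}.\end{cases}
\]
The tournament has one minimal retentive set in the first case and exactly two in the second.
\end{theorem}

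The number three cannot be lowered. TEQ has fewer than three members only if there is a Condorcet winner, and this is easy to check. Theorem~\ref{thm:main} therefore determines exactly how well the number of winners can be approximated. We write $N$ for the number of alternatives.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $t=|\TEQ(T)|$ and $N\ge4$. An estimate $\hat t$ with $t\le\hat t\le(N/3)\,t$ can be computed in $O(N^2)$ time. Computing one with $t\le\hat t<(N/3)\,t$ is PSPACE-hard.
\item Deciding whether $\TEQ(T)=V$ is PSPACE-complete. So is deciding whether $|\TEQ(T)|\le s$, for each fixed $s\ge3$.
\item Deciding whether a tournament has a unique minimal retentive set is PSPACE-complete.
\end{enumerate}
\end{corollary}

\subsection{Does it help to have few winners?}

One of the two cases of Theorem~\ref{thm:main} has many winners, and there is reason to suspect that this is necessary. If every subtournament has a vertex with at most four dominators, then all $t$ winners can be computed in $O(2^tN^2)$ time~\cite[Theorem~6.1]{DT2026}. This class contains the hard instances of~\cite{DT2026}.

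In general, however, a small answer does not help. Membership is PSPACE-hard for tournaments with exactly fourteen winners (Theorem~\ref{thm:fourteen}). So unless $\Pol=\PSPACE$, no algorithm runs in time $N^{f(t)}$ for any function $f$. Under the same promise and assumption, one cannot efficiently list $(1/14-\varepsilon)N$ alternatives that include a winner (Theorem~\ref{thm:shortlist}). This is optimal up to the constant.

Two algorithms mark the limits of these results (Theorem~\ref{thm:boundary}). If there are at most seven winners, they can be found in polynomial time. The same is true for any fixed number of winners under \emph{hereditary uniqueness}, that is, when every nonempty subtournament has a unique minimal retentive set. Membership is hard even under hereditary uniqueness~\cite{DT2026}, but our stronger lower bounds must use counterexamples to Schwartz's conjecture.

\subsection{Proof ideas}

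\paragraph{Two competing sets.}
We start from an instance of the membership problem, which is hard by~\cite{DT2026}, and spread its answer over a whole tournament. The set $\Delta$ is a directed triangle, and every other vertex beats exactly one of its members. This makes $\Delta$ retentive in both cases. The instance decides whether $V\setminus\Delta$ is retentive too.

\paragraph{Cells.}
The twelve-vertex tournament behind the example of Brandt and Seedig has two halves. We prove that it is retentive in every larger tournament in which each additional vertex loses to one whole half, whatever the other edges are. We call a copy of it a \emph{cell}. Any number of cells can coexist, and we use them to make all auxiliary vertices of the reduction into winners.

\paragraph{Rotation.}
A set that competes with $\Delta$ has to withstand three outside vertices, no two of which have a common dominator in the set. A cell is only equipped for two. To gain one more, we arrange three copies of a tournament in a cycle. TEQ then evaluates the dominators of a vertex by looking at the next copy, together with only those outside vertices that beat the vertex. Thus the three outside vertices never have to be faced together, and each pair can be handled by a different part of the copy.

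\subsection{Related work}

\paragraph{Retentive sets.}
The twelve-vertex tournament, and the pattern by which we join two tournaments with halves, are due to Brandt and Seedig~\cite{BS2013}. Brandt, Brill, Seedig, and Suksompong~\cite{BBSS2018} explained their example as a failure of \emph{local reversal symmetry}: an alternative can lose both before and after all its edges are reversed. Our vertices $y$ and $\yb$ are modelled on such a pair. Yang~\cite{Yang2016} characterized the minimal retentive sets of size three and studied such triangles inside dominator sets. He also asked which pairs of sizes two minimal retentive sets can have, the only known pair being $(12,12)$. Theorem~\ref{thm:main} shows that one of the sizes can be three.

\paragraph{Complexity of TEQ.}
The closest earlier work is~\cite{DT2026}. We rely on its main theorem, and we borrow its six-vertex $\exists$-layer and several of its elementary lemmas. Bachmeier et al.~\cite{BBG2019} proved that membership is NP-hard for seven voters. Our gap also persists for a fixed number of voters (Corollary~\ref{cor:voters}), although we do not optimize that number.

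\section{Preliminaries}

\paragraph{Tournaments.}
We write $x\succ y$ if $x$ beats $y$, and $A\succ B$ if every vertex of $A$ beats every vertex of $B$. A set of vertices is identified with the subtournament it induces. We write $A+x$ and $A-x$ for adding and removing a vertex. The set of dominators of $v$ in $A$ is $D_A(v)=\{x\in A:x\succ v\}$, and the subscript is omitted when $A$ is the whole tournament. A vertex $x$ \emph{covers} $y$ if it beats $y$ and everything that $y$ beats. To \emph{substitute} a nonempty tournament $G$ for a vertex $x$ is to replace $x$ by $G$, where each vertex of $G$ inherits the edges of $x$.

\begin{definition}[TEQ]
Put $\TEQ(\varnothing)=\varnothing$. In a nonempty tournament $T$, the \emph{query} at a vertex $v$ is the set $\TEQ(D(v))$. A nonempty set is \emph{retentive} if it contains the query at each of its members. The union of the inclusion-minimal retentive sets is $\TEQ(T)$. Its members are called \emph{winners}, or \emph{selected}.
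\end{definition}

Unions and nonempty intersections of retentive sets are retentive. Hence $\TEQ(T)$ is retentive, and a retentive set that meets a minimal retentive set contains it.

\paragraph{The starting point.}
Our reductions begin with the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{DT2026}}]\label{thm:DT}
Given a tournament $H$ and a vertex $d$, deciding whether $d\in\TEQ(H)$ is PSPACE-complete under polynomial-time many-one reductions.
\end{theorem}

Theorem~\ref{thm:main} uses this as a black box. Sections~\ref{sec:few} and~\ref{sec:boundary} need one further property of the reduction, which we verify in Appendix~\ref{app:voters}.

\begin{lemma}\label{lem:73}
From a quantified Boolean formula $\Phi$ one can compute in polynomial time a tournament $H$, a vertex $d$, and $73$ linear orders whose majority relation is $H$, such that $\Phi$ is true if and only if $d\in\TEQ(H)$.
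\end{lemma}

\section{The tournament construction}\label{sec:construction}

Let $H$ be a tournament with at least two vertices, and let $d\in H$. This section defines a tournament $T(H,d)$. Section~\ref{sec:correct} computes its TEQ.

\subsection{Building blocks}

Let $X$ be the tournament of Brandt and Seedig~\cite{BS2013} on $\{1,\dots,12\}$. It is specified by the second column of Table~\ref{tab:X}. Its \emph{halves} are $X^1=\{1,\dots,6\}$ and $X^2=\{7,\dots,12\}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}rl@{\qquad}lll@{\qquad}r@{}}
\toprule
$z$ & $D_X(z)$ & \multicolumn{3}{l}{$s:D_X(z)\cap D_X(s)$, for the three $s\in S(z)$} & $w(z)$\\
\midrule
1 & $4,5,6,8,9,12$ & $4:\{8\}$ & $8:\{6,12\}$ & $12:\{4,5,9\}$ & 8\\
2 & $1,6,7,10,12$ & $6:\{12\}$ & $10:\{1,6,7\}$ & $12:\{10\}$ & 12\\
3 & $1,2,6,7,9,10$ & $6:\{9\}$ & $7:\{1,6\}$ & $9:\{2,7\}$ & 7\\
4 & $2,3,7,8,11$ & $2:\{7\}$ & $7:\{11\}$ & $11:\{2,3,8\}$ & 7\\
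5 & $2,3,4,8,10,11$ & $2:\{10\}$ & $8:\{2,3\}$ & $10:\{4,8\}$ & 8\\
6 & $4,5,9,11,12$ & $4:\{11\}$ & $9:\{4,5\}$ & $11:\{9\}$ & 11\\
7 & $1,5,6,11,12$ & $1:\{5,6,12\}$ & $5:\{11\}$ & $11:\{1\}$ & 5\\
8 & $2,3,6,7,12$ & $3:\{2,6,7\}$ & $6:\{12\}$ & $12:\{3\}$ & 6\\
9 & $2,4,5,7,8$ & $2:\{7\}$ & $5:\{2,4,8\}$ & $7:\{5\}$ & 2\\
10 & $1,4,6,7,8,9$ & $4:\{7,8\}$ & $6:\{4,9\}$ & $7:\{1,6\}$ & 6\\
11 & $1,2,3,8,9,10$ & $1:\{8,9\}$ & $2:\{1,10\}$ & $8:\{2,3\}$ & 1\\
12 & $3,4,5,9,10,11$ & $3:\{9,10\}$ & $4:\{3,11\}$ & $9:\{4,5\}$ & 3\\
\bottomrule
\end{tabular}
\caption{The tournament $X$. The later columns define a triple $S(z)\subseteq D_X(z)$ and a vertex $w(z)\in S(z)$ for use in Lemma~\ref{lem:cell}. For example, $S(1)=\{4,8,12\}$.}
\label{tab:X}
\end{table}

\begin{definition}[Cell]
For a nonempty tournament $G$, the \emph{cell} $X[G]$ is obtained from $X$ by substituting $G$ for vertex~$4$. Its first half is $\{1,2,3,5,6\}\cup G$, and its second half is $X^2$. In particular, $X$ itself is a cell.
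\end{definition}

\begin{definition}[Crossing]
Let $A=A^1\cup A^2$ and $B=B^1\cup B^2$ be disjoint tournaments, each partitioned into two parts, which we again call halves. We write $A\Rightarrow B$ for the orientation
\[
A^1\succ B^1\succ A^2\succ B^2\succ A^1 .
\]
Under it, each vertex of either tournament loses to one whole half of the other.
\end{definition}

\begin{definition}[Rotation]
Let a tournament be partitioned into sets $C$ and $U$. To \emph{rotate $C$ over $U$}, replace $C$ by three copies $C_0,C_1,C_2$, called \emph{layers}. Each layer has the same edges with $U$ as $C$ had, and $C_{j+1}\succ C_j$, with indices modulo~$3$.
\end{definition}

\subsection{Main construction}

\paragraph{Step 1: the tournament $G$.}
Take a copy $X_h$ of $X$ for each $h\in H-d$, and put $X_h\Rightarrow X_{h'}$ whenever $h\succ h'$. Call the union $B$. Add a vertex $y$ that loses to every second half $X_h^2$. Let $y\succ X_h^1$ if $d\succ h$, and $X_h^1\succ y$ otherwise. Put
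\[
A_1=B+y,\qquad A_0=\{y\}\cup\bigcup_{h\in H-d}X_h^1 .
\]
Now add the $\exists$-layer of~\cite{DT2026}. It has six vertices $b_1,b_0,g_1,g_2,g_3,r$, with
\[
b_1\succ b_0\succ g_1\succ b_1,\qquad g_3\succ g_2,\qquad
\{g_2,g_3\}\succ\{b_1,b_0,g_1\}\succ r\succ\{g_2,g_3\},
\]
and it is attached by
\[
\{r,g_1,g_2\}\succ A_1\succ\{g_3,b_1\},\qquad A_0\succ b_0\succ A_1\setminus A_0 .
\]
The result is $G$.

\paragraph{Step 2: the tournament $K$.}
Let $L=X[G]$, so that $y$ lies in the first half of $L$. Take another copy $X'$ of $X$, and orient
\[
(L-y)\Rightarrow X',\qquad y\succ X'.
\]
Put $C=(L-y)\cup X'$. Add a vertex $\yb$ whose edges with $C$ are the reverses of those of $y$. The edge between $y$ and $\yb$ is arbitrary. Rotate $C$ over $\{y,\yb\}$, and let $K$ be the union of the three layers. The halves of $K$ are
\[
K^1=\{v\in K:y\succ v\},\qquad K^2=\{v\in K:\yb\succ v\}.
\]
The vertices $y$ and $\yb$ do not belong to $K$.

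\paragraph{Step 3: the tournament $T(H,d)$.}
Indices are taken modulo~$3$. Let $F$ consist of three copies $K_0,K_1,K_2$ of $K$, with $K_i\Rightarrow K_{i+1}$. Give the vertices of $K_i^1$ the \emph{color} $i+1$, and those of $K_i^2$ the color $i+2$. Add a triangle $\Delta=\{a_0,a_1,a_2\}$ with $a_i\succ a_{i+1}$. A vertex of color $i$ beats $a_i$ and loses to the other two vertices of $\Delta$. Finally, rotate $F$ over $\Delta$. The result is $T(H,d)$.

\medskip
We have $|G|=12|H|-5$ and $|C|=12|H|+17$. So $T(H,d)$ has $27|C|+3=324|H|+462$ vertices, and it is computable in polynomial time. The following is immediate from the rules above.

\begin{observation}\label{obs:restrict}
Let $d\in H'\subseteq H$ with $|H'|\ge2$. Then $T(H',d)$ is obtained from $T(H,d)$ by deleting all $27$ copies of $X_h$ for every $h\notin H'$.
\end{observation}

\subsection{How the answer spreads}

In $G$, every vertex except $y$ is a winner, and $y$ carries the answer for $d$. Step~2 turns this fact about one vertex into a fact about a set. If $d$ loses, then $K$ is a minimal retentive set in the presence of $y$ and $\yb$. If $d$ wins, then $y$ belongs to the query at every vertex of $K^1$. In Step~3, the vertices $a_{i+2}$ and $a_{i+1}$ take the roles of $y$ and $\yb$ for $K_i$. After the last rotation, the query at a vertex of color $i$ involves exactly these two vertices of $\Delta$. If $d$ wins, the query contains one of them. If $d$ loses, it avoids them and contains the next copy of $K_i$.

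\section{Correctness of the reduction}\label{sec:correct}

\begin{theorem}[Correctness of the reduction]\label{thm:correct}
Let $V$ be the vertex set of $T(H,d)$. If $d\in\TEQ(H)$, then $\Delta$ is the only minimal retentive set of $T(H,d)$. Otherwise its minimal retentive sets are $\Delta$ and $V\setminus\Delta$.
\end{theorem}

We first analyze rotations and cells, and then follow the three steps of the construction.

\subsection{Tools}

The next lemma collects known facts. Part (T4) is composition consistency~\cite{LLL1996}, and the other parts can be found in~\cite{DT2026}. None of them assumes uniqueness. Appendix~\ref{app:tools} includes short proofs.

\begin{lemma}\label{lem:tools}
Let $T$ be a nonempty tournament with vertex set $V$.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3.2em]
\item If $R$ is retentive and $u\notin R$, then some vertex of $R$ beats $u$. If only one does, that vertex is a Condorcet winner of $T$.
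\item If some vertex covers $u$, then $\TEQ(T)=\TEQ(T-u)$.
\item If $A\ne\varnothing$ and $A\succ V\setminus A$, then $\TEQ(T)=\TEQ(A)$.
\item Let $T'$ arise from $T$ by substituting $Y$ for $x$. Then $\TEQ(T')=(\TEQ(T)-x)\cup\TEQ(Y)$ if $x\in\TEQ(T)$, and $\TEQ(T')=\TEQ(T)$ otherwise.
\item If $D(u)=\{v\}$ and $D(v)\ne\varnothing$, then $\TEQ(T)=\{u,v\}\cup\TEQ(D(v))$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Rotation]\label{lem:rot}
Rotate $C$ over $U$. For all $J\subseteq C_j$ and $U'\subseteq U$,
\[
\TEQ(C_{j+1}\cup J\cup U')=\TEQ(C_{j+1}\cup U').
\]
In particular, the query at $v\in C_j$ is $\TEQ(C_{j+1}\cup D_U(v))$.
\end{lemma}

\begin{proof}
In $C_{j+1}\cup J\cup U'$, a vertex $x\in J$ beats only vertices of $J\cup U'$. Its copy in $C_{j+1}$ beats all of $J$ and the same vertices of $U'$, so it covers $x$. By (T2) we can delete the vertices of $J$ one by one. For the last claim, take $J=D_{C_j}(v)$ and $U'=D_U(v)$.
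\end{proof}

\subsection{Cells}

Suppose that a tournament contains a cell $X[G]$, where $G$ is now arbitrary. A vertex outside the cell is \emph{harmless} if it loses to one whole half of the cell. It is a \emph{probe} if it beats $5,6,9$ and loses to $1,2,3,7,8,10,11,12$; its edges with $G$ are unrestricted. No probe is harmless, and probes will occur only in Section~\ref{sec:few}. The \emph{core} of the cell is $(X-4)\cup\TEQ(G)$.

\begin{lemma}[Cell lemma]\label{lem:cell}
Let $T$ contain a cell $X[G]$, and suppose that every other vertex is harmless or a probe. Let $\Pi$ be the set of probes.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every retentive set that meets the cell contains its core and $\TEQ(G\cup\Pi)$.
\item If $\TEQ(G\cup\Pi)=\TEQ(G)$, then the core is a minimal retentive set. This holds in particular if there are no probes.
\end{enumerate}
\end{lemma}

\begin{proof}
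The cell consists of the \emph{blocks} $[4]=G$ and $[x]=\{x\}$ for $x\ne4$. Write $\sel{x}=\TEQ([x])$. Each row of Table~\ref{tab:X} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $S(z)$ is a directed triangle, and no vertex of $D_X(z)$ beats two of its members. Both facts follow because the three listed sets are disjoint.
\item Two members of $S(z)$, including $w(z)$, lie in the half that does not contain $z$.
\item $w(z)\ne4$, and $D_X(z)\cap D_X(w(z))$ has at most one element outside $S(z)$. This element is not~$4$.
\end{enumerate}
We claim that the queries in $T$ are
\begin{align}
\TEQ(D(6))&=\{9,11\}\cup\TEQ(G\cup\Pi),\label{eq:six}\\
\TEQ(D(v))&=\bigcup_{s\in S(z)}\sel{s}\qquad\text{for }v\in[z],\ z\ne6.\label{eq:other}
\end{align}

\emph{The query at $6$.} A harmless vertex that beats $6$ loses to the second half, and so to $9$ and $11$. Hence, inside $D(6)$, the only dominator of $11$ is $9$, and the dominators of $9$ form the set $G\cup\Pi\cup\{5\}$. Since $G\cup\Pi\succ5$, (T5) and (T3) give~\eqref{eq:six}.

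\emph{The other queries.} Let $v\in[z]$ with $z\ne6$. Put $Q=D(v)$, and let $E$ be the right side of~\eqref{eq:other}. Every vertex of $Q$ outside the cell loses to two of the three blocks of $S(z)$, including $[w(z)]$. For a harmless vertex this follows from~(ii), because it beats $v$ and therefore loses to the other half. A probe lies in $Q$ only if $z\in\{4,5,9\}$. It loses to all of $S(4)$ and $S(5)$, and to the members $2=w(9)$ and $7$ of $S(9)$.

Let $p\succ s$ be an edge of the triangle $S(z)$, and let $u\in[s]$. The set $D_Q(u)$ contains $[p]$, and all its other vertices lose to $[p]$. For vertices outside the cell this was just shown. For vertices of $[s]$ it is clear. Vertices of $[z]$ do not beat $u$, and the remaining blocks are handled by~(i). By (T3), the query at $u$ in $Q$ is $\sel{p}$. Thus $E$ is retentive in $Q$, and it is contained in every retentive set of $Q$ that meets one of the three blocks.

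Suppose that a retentive set $R$ of $Q$ avoids the three blocks. The dominators of $w(z)$ in $Q$ all lie in the cell, and by~(iii) at most one of them is in $R$. By (T1), $R$ contains a Condorcet winner of $Q$. This vertex lies outside the retentive set $E$ and is unbeaten, contradicting (T1). This proves~\eqref{eq:other}.

\emph{Conclusion.} Consider the cyclic sequence
\[
1,\ 4,\ 2,\ 10,\ 6,\ 9,\ 5,\ 8,\ 12,\ 3,\ 7,\ 11,\ 1 .
\]
If $z'$ follows $z$, then the query at every vertex of $[z]$ contains the nonempty set $\sel{z'}$. So a retentive set that meets the cell contains the core, and by~\eqref{eq:six} it contains $\TEQ(G\cup\Pi)$. This is~(a). Under the hypothesis of~(b), all the queries in~\eqref{eq:six} and~\eqref{eq:other} lie in the core. The core is then retentive, and it is minimal by~(a).
\end{proof}

\subsection{One undecided vertex}

We return to the notation of Section~\ref{sec:construction}.

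\begin{lemma}\label{lem:G}
We have $\TEQ(G)=G$ if $d\in\TEQ(H)$, and $\TEQ(G)=G-y$ otherwise.
\end{lemma}

\begin{proof}
In $A_1$, every vertex outside a cell $X_h$ is harmless for it. By Lemma~\ref{lem:cell}, each $X_h$ is a minimal retentive set of $A_1$. The only other candidate is $\{y\}$, which is not retentive because $y$ has dominators. Hence $\TEQ(A_1)=B$. The tournament $A_0$ arises from $H$ by renaming $d$ as $y$ and substituting $X^1$ for every other vertex. By (T4), $y\in\TEQ(A_0)$ if and only if $d\in\TEQ(H)$. It therefore suffices to prove that
\begin{equation}\label{eq:union}
\TEQ(G)=\{b_1,b_0,g_1,g_2,g_3,r\}\cup\TEQ(A_1)\cup\TEQ(A_0).
\end{equation}

We compute the queries in $G$, as in~\cite{DT2026}. The queries at $g_2$ and $g_3$ are $\{r\}$, the query at $g_1$ is $\{g_3\}$, and the query at $r$ is the triangle $\{b_1,b_0,g_1\}$. Inside $D(b_i)$, the only dominator of $g_2$ is $g_3$, whose dominators form $A_i$. By (T5), the query at $b_i$ is $\{g_2,g_3\}\cup\TEQ(A_i)$. Finally, let $v\in A_1$. Inside $D(v)$, the only dominator of $g_2$ is $r$, whose dominators are $g_1$ and possibly $b_0$. By (T5), the query at $v$ contains $r$ and avoids $A_1$.

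It follows that the right side of~\eqref{eq:union} is retentive. Moreover, every retentive set contains $r$, then $b_1,b_0,g_1$, and then the whole right side.
\end{proof}

\subsection{Two outside vertices}

\begin{lemma}\label{lem:K}
Consider the tournament $K\cup\{y,\yb\}$ of Step~2.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d\in\TEQ(H)$, then $y$ belongs to the query at every vertex of $K^1$.
\item If $d\notin\TEQ(H)$, then $K$ is a minimal retentive set.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rot}, the query at $v\in C_j$ is $\TEQ(C_{j+1}+y)$ if $v\in K^1$, and $\TEQ(C_{j+1}+\yb)$ if $v\in K^2$. We examine these two sets.

In $C+y=L\cup X'$, every vertex of $X'$ is harmless for the cell $L$. Every retentive set meets $L$, by (T1) and because $y\succ X'$. So Lemma~\ref{lem:cell} shows that $\TEQ(C+y)$ is the core of $L$. By Lemma~\ref{lem:G},
\begin{equation}\label{eq:y}
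\TEQ(C+y)=\begin{cases}L,&d\in\TEQ(H),\\ L-y,&d\notin\TEQ(H).\end{cases}
\end{equation}
This proves~(a).

In $C+\yb$, every vertex outside $X'$ is harmless for $X'$. This includes $\yb$, which loses to all of $X'$. By Lemma~\ref{lem:cell}, $X'$ is a minimal retentive set both of $C+\yb$ and of $D_C(\yb)$. By the second fact, a retentive set containing $\yb$ also contains $X'$. By the first, such a set is not minimal. Thus
\begin{equation}\label{eq:yb}
X'\subseteq\TEQ(C+\yb)\subseteq C .
\end{equation}

Now let $d\notin\TEQ(H)$. By~\eqref{eq:y} and~\eqref{eq:yb}, $K$ is retentive. Let $R\subseteq K$ be retentive. Then $R$ meets $K^1$, since the query at a vertex of $K^2$ contains a copy of $X'$, which lies in $K^1$. Hence $R$ contains a copy of $L-y$. This copy meets both halves of $K$, because $2\succ y\succ1$ in $L$. By~\eqref{eq:y} and~\eqref{eq:yb}, $R$ contains the whole next layer. Repeating the last step gives $R=K$.
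\end{proof}

\subsection{Three outside vertices}

The next lemma concerns $F\cup\Delta$ before the final rotation. Put $W_i=F\cup(\Delta-a_i)$.

\begin{lemma}\label{lem:F}
For each $i$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d\in\TEQ(H)$, then $\TEQ(W_i)$ meets $\Delta$.
\item If $d\notin\TEQ(H)$, then $K_i\subseteq\TEQ(W_i)\subseteq F$.
\item In both cases, $\TEQ(F\cup\Delta)=\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dominators of a vertex $v\in K_i$ outside $K_i$ are as follows.
\[
\begin{array}{c|l|l}
 & \text{in }F\setminus K_i & \text{in }\Delta\\\hline
v\in K_i^1 & K_{i-1}^1\cup K_{i+1}^2,\ \text{both of color }i & a_i,\ a_{i+2}\\[2pt]
v\in K_i^2 & K_{i-1}^2\cup K_{i+1}^1,\ \text{of colors }i+1\text{ and }i+2 & a_i,\ a_{i+1}
\end{array}
\]
The vertex $a_i$ loses only to $a_{i+2}$ and to the vertices of color $i$. Since $K_i$ has no vertex of that color, the second row gives
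\begin{equation}\label{eq:star}
a_i\text{ beats every other dominator of each }v\in K_i^2 .
\end{equation}

For (a) and (b) we may assume $i=0$, by cyclic symmetry, and work in $W_0$. Let $v\in K_0^1$. Its dominators outside $K_0$ form the set $Y=K_2^1\cup K_1^2\cup\{a_2\}$, which satisfies $K_0^2\succ Y\succ K_0^1$. So the dominator set of $v$ in $W_0$ arises from its dominator set in $K\cup\{y,\yb\}$ by substituting $Y$ for $y$. Moreover, $\TEQ(Y)=\{a_2\}$, since the rest of $Y$ has color~$0$. In the same way, for $v\in K_0^2$ the set $K_2^2\cup K_1^1\cup\{a_1\}$ is substituted for $\yb$. By (T4) and Lemma~\ref{lem:K}, we obtain two facts:
\begin{itemize}
\item if $d\in\TEQ(H)$, then $a_2$ belongs to the query at every vertex of $K_0^1$;
\item if $d\notin\TEQ(H)$, then $K_0$ is a minimal retentive set of $W_0$.
\end{itemize}
The dominators of $a_1$ in $W_0$ are the vertices of color~$1$. They form the set $K_0^1\cup K_2^2$, and $K_0^1\succ K_2^2$.

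(a) By (T1), a retentive set of $W_0$ contains $a_1$, a vertex of $K_0^1$, or a vertex of $K_2^2$. In the second case it contains $a_2$ by the first fact. In the third case it contains $a_2$ by~\eqref{eq:star}.

(b) The second fact gives $K_0\subseteq\TEQ(W_0)$. By (T3), the query at $a_2$ is $\{a_1\}$, and the query at $a_1$ is a nonempty subset of $K_0^1$. So a retentive set containing $a_1$ or $a_2$ meets $K_0$. It then properly contains $K_0$ and is not minimal.

(c) In $F\cup\Delta$, the query at $a_i$ is $\{a_{i-1}\}$, so $\Delta$ is a minimal retentive set. Suppose that there is another one, $R\subseteq F$. By~\eqref{eq:star}, $R$ avoids every $K_i^2$. So it contains a vertex $v\in K_i^1$ for some $i$. The query at $v$ lies in $R$. By (T1) applied in $D(v)$, it contains a vertex that beats $a_{i+2}$, and this vertex has color $i+2$. By the first row of the table, every dominator of $v$ with that color lies in $K_i^2$. This is a contradiction.
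\end{proof}

\subsection{Proof of correctness}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
The query at $a_i$ is again $\{a_{i-1}\}$, so $\Delta$ is a minimal retentive set. By Lemma~\ref{lem:rot}, the query at a vertex of color $i$ is $\TEQ(W_i)$, taken in the next layer.

Let $d\in\TEQ(H)$. By Lemma~\ref{lem:F}(a), every retentive set meets $\Delta$, and therefore contains it.

Let $d\notin\TEQ(H)$. By Lemma~\ref{lem:F}(b), $V\setminus\Delta$ is retentive. Let $R$ be a retentive subset, and let $i$ be the color of one of its vertices. Then $R$ contains $K_i$ in the next layer, and so it has vertices of colors $i+1$ and $i+2$ there. In the following layer it contains $K_{i+1}\cup K_{i+2}$, and so it has all three colors there. It therefore contains the whole of the layer after that, and then all three layers. Thus $V\setminus\Delta$ is minimal. Since minimal retentive sets are disjoint, there are no others.
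\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:DT} and~\ref{thm:correct}. We may assume $|H|\ge2$, since by (T3) adding a vertex that loses to all others does not change TEQ.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If there is no Condorcet winner, then each winner is beaten by another winner, so $t\ge3$. For the upper bound in~(a), return $1$ if there is a Condorcet winner and $N$ otherwise. For the lower bound, an estimate with $t\le\hat t<(N/3)t$ is below $N$ when $t=3$, and at least $N$ when $t=N$. So it separates the two cases of Theorem~\ref{thm:main}.

The problems in (b) and (c) also separate these cases, after padding $H$ as above so that $N>s$. They lie in PSPACE because every query can be computed in polynomial space, by Theorem~\ref{thm:DT}.
\end{proof}

\section{Tournaments with few winners}\label{sec:few}

\begin{theorem}[Fourteen winners]\label{thm:fourteen}
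Given a tournament $T$ and disjoint sets $Z_1,Z_2$ of fourteen vertices each, it is PSPACE-hard to distinguish $\TEQ(T)=Z_1$ from $\TEQ(T)=Z_2$.
\end{theorem}

Call a set of vertices a \emph{shortlist} if it contains a winner. If $v$ has dominators, then $D(v)$ is a shortlist. This follows from retentiveness when $v$ is a winner, and from (T1) when it is not. For $N\ge2$, a vertex of minimum indegree therefore yields a shortlist of size at most $N/2$.

\begin{theorem}[Shortlists]\label{thm:shortlist}
Let $0<\varepsilon<1/14$. Suppose that a polynomial-time algorithm finds a shortlist of size at most $(1/14-\varepsilon)N$ in every sufficiently large tournament with exactly fourteen winners. Then $\Pol=\PSPACE$.
\end{theorem}

Both proofs use Theorem~\ref{thm:correct} as a switch. We put $\Delta$ inside a cell and attach the rest of $T(H,d)$ as probes. The cell is then retentive exactly when $d$ wins. Many cells can share the same probes.

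\subsection{Selecting cells}

\begin{proposition}\label{prop:select}
Let $H_1,\dots,H_k$ be subtournaments of $H$ that contain $d$ and have the same size, at least two. Suppose that $I=\{i:d\in\TEQ(H_i)\}$ is nonempty. One can construct in polynomial time a tournament $T$ on $14k+324|H|+459$ vertices, with disjoint sets $Z_1,\dots,Z_k$ of fourteen vertices each, such that $\TEQ(T)=\bigcup_{i\in I}Z_i$.
\end{proposition}

\begin{proof}
Put $\Gamma=T(H,d)\setminus\Delta$ and $\Gamma_j=T(H_j,d)\setminus\Delta$. By Observation~\ref{obs:restrict}, $\Gamma_j$ is a subtournament of $\Gamma$. The tournament $T$ consists of $\Gamma$ and of cells $Z_j=X[\Delta_j]$, where each $\Delta_j$ is a fresh copy of $\Delta$. Orient $Z_i\Rightarrow Z_j$ for $i<j$. The vertices of $\Gamma_j$ are probes for $Z_j$, and their edges with $\Delta_j$ are given by their colors. The vertices of $\Gamma\setminus\Gamma_j$ lose to all of $Z_j$.

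Lemma~\ref{lem:cell} applies to each $Z_j$. Its core is all of $Z_j$, its set of probes is $\Gamma_j$, and $\Delta_j\cup\Gamma_j$ is a copy of $T(H_j,d)$. By Theorem~\ref{thm:correct}, $Z_i$ is a minimal retentive set for each $i\in I$. It remains to show that every retentive set $R$ contains one of these.

Vertex~$1$ of $Z_1$ beats all of $\Gamma$. So by (T1), $R$ meets some $Z_j$. If $j\in I$, we are done. Otherwise Lemma~\ref{lem:cell}(a) and Theorem~\ref{thm:correct} give $\Gamma_j\subseteq R$. Choose $i\in I$. The sets $H_i$ and $H_j$ are distinct and have the same size, so there is a vertex $v\in\Gamma_j\setminus\Gamma_i$.

The set $D(v)$ contains the whole cell $Z_i$. Within $D(v)$, the probes of this cell form the set $\Pi=\Gamma_i\cap D(v)$. It consists of one full layer of $\Gamma_i$ and a subset of the preceding layer. By Lemmas~\ref{lem:rot} and~\ref{lem:F}(c), applied to $T(H_i,d)$, we have $\TEQ(\Delta_i\cup\Pi)=\Delta_i$. By Lemma~\ref{lem:cell}(b), $Z_i$ is a minimal retentive set of $D(v)$. Hence $Z_i\subseteq\TEQ(D(v))\subseteq R$.
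\end{proof}

To use this for many formulas at once, we embed all their tournaments in a single tournament whose size does not depend on their number.

\begin{corollary}\label{cor:select}
There is a polynomial $p$ with the following property. From quantified Boolean formulas $\Phi_1,\dots,\Phi_k$ of length at most $n$, at least one of them true, one can construct a tournament $T$ on at most $14k+p(n)$ vertices, in time polynomial in $k$ and $n$. It comes with disjoint sets $Z_1,\dots,Z_k$ of fourteen vertices each, and $\TEQ(T)$ is the union of those $Z_j$ for which $\Phi_j$ is true.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:73} to $\Phi_j$, obtaining $H_j$, $d_j$, and $73$ orders. Add alternatives at the bottom of all the orders until every $H_j$ has the same size $m\ge2$, polynomial in $n$. By (T3), this does not change $\TEQ(H_j)$.

Define a tournament $H$ on the grid $\{-m,\dots,m\}^{73}$. If two points differ in every coordinate, the one that is smaller in a majority of the coordinates wins. Other pairs are oriented lexicographically. Map $h\in H_j$ to the point whose $\ell$th coordinate is the position of $h$ in the $\ell$th order minus the position of $d_j$. This embeds $H_j$ in $H$ as an induced subtournament and sends $d_j$ to the origin. Now apply Proposition~\ref{prop:select}.
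\end{proof}

Theorem~\ref{thm:fourteen} is the case $k=2$, with $\Phi_2=\neg\Phi_1$.

\subsection{Shortlists}

We need two results from complexity theory. A language is \emph{$O(\log n)$-membership comparable} if, for some constant $c$, a polynomial-time algorithm takes any $\lceil c\log_2n\rceil$ strings of length at most $n$, where $n\ge2$, and returns a bit vector of that length different from their membership vector. Every such language has polynomial-size circuits, by Ogihara~\cite{Ogihara1995}; see also~\cite{ABG2000}. If PSPACE has polynomial-size circuits, then $\PSPACE=\Sigma_2^p$, by Karp and Lipton~\cite{KL1980}. The pruning of prefixes below is a standard technique in this area.

\begin{proof}[Proof of Theorem~\ref{thm:shortlist}]
Suppose that the algorithm works for $N\ge N_0$, and put $k(n)=N_0+2+\lceil p(n)/\varepsilon\rceil$. Take $k\ge k(n)$ formulas of length at most $n$, exactly one of which is true. The tournament of Corollary~\ref{cor:select} has exactly fourteen winners. Its shortlist has size at most
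\[
(1/14-\varepsilon)(14k+p(n))<k,
\]
so it misses some $Z_j$. The formula $\Phi_j$ must be false. We can therefore discard one false formula in polynomial time.

Let $f$ be a function computable in polynomial space, whose output is a bit string of known polynomial length. For an input $x$, each statement ``$f(x)$ begins with $u$'' translates in polynomial time into a quantified Boolean formula of length at most $n$, where $n$ is polynomial in $|x|$. Maintain a list of distinct prefixes of equal length, one of which is correct, starting with the empty prefix. In each round, extend every prefix by both bits, and then discard false prefixes until fewer than $k(n)$ remain. In polynomial time this produces a list that contains $f(x)$.

First let $f$ return the lexicographically first satisfying assignment of a propositional formula, or the all-zero assignment if there is none. Testing the entries of the list decides satisfiability. Hence $\Pol=\NP$.

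Next let $f$ return the truth values of $\ell$ quantified Boolean formulas, each of length at most $\ell$. For some constant $c$ and all $\ell\ge2$, the list has fewer than $\ell^c$ entries. So some pattern on the first $\lceil c\log_2\ell\rceil$ coordinates does not occur in it, and this pattern is wrong. Given only $\lceil c\log_2\ell\rceil$ formulas, we repeat one of them to reach $\ell$; the finitely many small $\ell$ are handled by a table. Thus the set of true quantified Boolean formulas is $O(\log n)$-membership comparable. The two cited results give $\PSPACE=\Sigma_2^p$, and $\Pol=\NP$ gives $\Sigma_2^p=\Pol$.
\end{proof}

\section{The boundary of hardness}\label{sec:boundary}

\begin{theorem}\label{thm:boundary}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix $t$. On tournaments with hereditary uniqueness, one can decide in polynomial time whether there are at most $t$ winners, and find them if so.
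\item On tournaments with at most seven winners, TEQ can be computed in polynomial time.
\end{enumerate}
\end{theorem}

Part~(b) uses a theorem of Yang~\cite{Yang2016}: every nonempty tournament with at most fourteen vertices has a unique minimal retentive set.

\subsection{Two polynomial cases}

A retentive set must contain \emph{all} minimal retentive sets among the dominators of each member. The algorithm asks only for one. Recursively, call a nonempty set $R$ \emph{supported} in $T$ if, for each $v\in R$ with $D(v)\ne\varnothing$, some subset of $R\cap D(v)$ is supported in $D(v)$. For sets of size at most $t$, this recursion has depth at most $t$ and branching bounded in terms of $t$. So for fixed $t$, all supported sets of size at most $t$ can be listed in polynomial time.

\begin{lemma}\label{lem:supported}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every retentive set is supported.
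\item A set supported in $T$ is supported in every subtournament that contains it.
\item Under hereditary uniqueness, every supported set is retentive.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an induction on $|T|$. For~(a), use the subset $\TEQ(D(v))$, which is retentive in $D(v)$. For~(b), let $R\subseteq Y$. A subset of $R$ that is supported in $D(v)$ lies in $D_Y(v)$, and is supported there by induction. For~(c), a subset of $R$ that is supported in $D(v)$ is retentive there by induction. By uniqueness it contains $\TEQ(D(v))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Under hereditary uniqueness, Lemma~\ref{lem:supported} shows that $\TEQ(T)$ is the unique smallest supported set. This proves~(a).

For~(b), we show by induction on $|T|$ that if $|\TEQ(T)|\le7$, then every supported set $R'$ of size at most seven contains $\TEQ(T)$. It follows that $\TEQ(T)$ is again the unique smallest supported set.

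Let $R$ be a minimal retentive set. The tournament $R\cup R'$ has at most fourteen vertices, so it satisfies hereditary uniqueness by Yang's theorem. By Lemma~\ref{lem:supported}, both $R$ and $R'$ are retentive in it. Hence they intersect. Let $v\in R\cap R'$ have dominators in $T$. The query at $v$ lies in $R$, so it has at most seven members. The set $R'$ has a subset that is supported in $D(v)$, and by induction this subset contains the query. Thus $R\cap R'$ is retentive in $T$, and minimality gives $R\subseteq R'$.
\end{proof}

\subsection{A consequence for preference profiles}

The tournament $T(H,d)$ is assembled from a bounded number of copies of the vertex set of $H$. For this reason the gap does not require a growing electorate. Appendix~\ref{app:voters} gives the proof.

\begin{corollary}\label{cor:voters}
There is a constant $k_0$ such that, for every fixed $k\ge k_0$, the tournament in Theorem~\ref{thm:main} can be supplied as the majority relation of $k$ linear orders.
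\end{corollary}

\section{Discussion and open problems}

Dickey and Terzoglou showed that the recursion in TEQ is hard even where Schwartz's conjecture holds. Our results show what the failure of the conjecture adds. It is easy to check that a given triangle is a minimal retentive set. It is PSPACE-hard to check that it is the only one, even when the sole alternative is that all remaining vertices form a second one.

The gap in Theorem~\ref{thm:main} is exact. The constants in our other results may not be.
\begin{itemize}
\item \emph{Few winners.} What is the complexity of membership under the promise of at most $t$ winners, for $8\le t\le13$?
\item \emph{Shortlists.} The smallest achievable fraction lies between $1/14$ and $1/2$, unless $\Pol=\PSPACE$. What is its value?
\item \emph{Few voters.} Our constant $k_0$ is very large. How many voters does the gap between three winners and all winners require?
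\end{itemize}

\appendix

\section{Proofs for Section~\ref{sec:correct}}\label{app:tools}

The \emph{contestation graph} has an edge $x\to v$ whenever $x$ belongs to the query at $v$. The retentive sets are the nonempty sets closed under taking predecessors. So the minimal retentive sets are the strongly connected components with no incoming edge, which we call source components~\cite{LLL1993}.

\begin{proof}[Proof of Lemma~\ref{lem:tools}]
(T1) Induct on $|T|$. Suppose that $u$ beats all of $R$, and take $v\in R$. Then $u\in D(v)$, and $u$ beats all of $\TEQ(D(v))$. This set is retentive in the smaller tournament $D(v)$, a contradiction.

Now let $e$ be the only vertex of $R$ that beats $u$. For $v\in R-e$, we have $u\in D(v)$. The query at $v$ lies in $R$ and contains a dominator of $u$, which must be $e$. So $e\succ R-e$. The query at $e$ lies in $R$ and is therefore empty, which means that $e$ has no dominators.

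(T2) Induct on $|T|$, and let $x$ cover $u$. If $u\in D(v)$, then $x\in D(v)$, and $x$ covers $u$ there. By induction, deleting $u$ does not change the query at $v$. So in the contestation graph, $u$ has no outgoing edge, and removing it leaves the contestation graph of $T-u$. Since $u$ has an incoming edge, the two graphs have the same source components.

(T3) Any vertex of $A$ covers every vertex outside $A$. Apply (T2) repeatedly.

(T4) Induct on $|T|$. If $x$ is a Condorcet winner, use (T3). Otherwise (T3) shows that the query at each vertex of $Y$ equals the query at $x$ in $T$. By induction, each other query changes only in that $x$, if present, is replaced by $\TEQ(Y)$. So in the contestation graph, $x$ is replaced by the vertices of $\TEQ(Y)$, each with the same neighbors as $x$. The other vertices of $Y$ have incoming edges and no outgoing ones. Since $x$ has an incoming edge, a source component containing $x$ contains a cycle through $x$. The source components therefore correspond as claimed.

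(T5) Every vertex outside $\{u,v\}\cup D(v)$ is covered by $u$. Deleting these vertices leaves $D(v)\succ v\succ u\succ D(v)$. TEQ selects all three vertices of a directed triangle, so (T4) gives the claim.
\end{proof}

\section{Proofs concerning preference profiles}\label{app:voters}

Say that a collection of voters \emph{realizes} a set of directed edges if the majority margin is positive on these edges and zero on all other pairs. We use a construction of Erd\H{o}s and Moser~\cite{EM1964}; see also~\cite{BBG2019}. If $P_1,Q_1,\dots,P_s,Q_s$ are disjoint sets, then two voters realize $\bigcup_iP_i\times Q_i$. To see this, put all unused vertices into one more set $P_i$ with $Q_i=\varnothing$. The first voter ranks the sets as $P_1,Q_1,\dots,P_s,Q_s$. The second ranks them as $P_s,Q_s,\dots,P_1,Q_1$ and reverses the order inside each set.

\begin{proof}[Proof of Lemma~\ref{lem:73}]
We use the following description of the tournament $H$ in~\cite[Definitions~3.1--3.4]{DT2026}. Its vertices are created in groups of at most eight: a clause gadget with its filter, or a quantifier layer. Apart from \emph{exceptional} edges, each new vertex either beats all vertices of earlier groups or loses to all of them. Each vertex is the older endpoint of at most two exceptional edges. For an occurrence vertex, these lead to the $0$-reader of its variable and, if the vertex is an anchor, to one guard. For an output, they lead to the new output and the link of the $\forall$-layer that replaces it. There are no other exceptional edges.

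Form a linear order by placing each new vertex at the top or at the bottom, according to its type. Only exceptional edges and edges inside groups can disagree with this order. So each vertex is joined by disagreeing edges to at most $7+2=9$ vertices created after it. These edges can therefore be split into nine rooted forests, in each of which a vertex has at most one later neighbor, its parent. Split each forest into four parts, by the parity of the depth of the child and by the direction of the edge. Each part is a disjoint union of stars whose edges all point to, or all point from, the center. It is thus realized by two voters. These $72$ voters overrule the linear order exactly on the disagreeing edges. With the linear order as one more voter, the majority relation is $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:voters}]
Take $H$ and $d$ from Lemma~\ref{lem:73}. Each vertex of $T(H,d)$ in a copy of $B$ has a \emph{label} $h\in H-d$. Group these vertices into classes according to the copy of $B$, the position in $X$, and whether $h\succ d$. Make each remaining vertex a class of its own. The number of classes is bounded by a constant. The construction shows the following.
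\begin{itemize}
\item Inside a class, edges agree with the edges of $H$ between the labels.
\item Between two classes in the same copy of $B$, the edges joining different labels all agree with $H$ or all disagree with it. The edges joining equal labels all point from the same class to the other.
\item Of any other two classes, one beats the other entirely.
\end{itemize}

We realize each of these edge sets separately. The third kind needs two voters. For the second kind, let $A$ and $A'$ be the classes. For each of the $73$ orders, reversed if the edges disagree with $H$, sort $A\cup A'$ by labels and break ties as in $T(H,d)$. Call the resulting order $\sigma$, and let $\alpha$ and $\alpha'$ be the reverses of its restrictions to $A$ and $A'$. Take the four voters
\[
\sigma,\qquad\sigma,\qquad\alpha\,\alpha',\qquad\alpha'\,\alpha .
\]
Append all other vertices in a fixed order to the first two, and prepend them in the reverse order to the last two. These voters give margin two, in the direction of $\sigma$, to the pairs between $A$ and $A'$, and margin zero to all other pairs. Summing over the $73$ orders realizes the edge set. For the first kind, take each order twice, restricted to the class, and treat the other vertices in the same way.

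Altogether we use a bounded even number of voters, and every edge of $T(H,d)$ has margin at least two. Adding pairs of opposite voters, and at most one arbitrary voter, gives every larger number.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABG2000}
A.~Amir, R.~Beigel, and W.~Gasarch.
Some connections between bounded query classes and non-uniform complexity.
Electronic Colloquium on Computational Complexity, Report TR00-024, 2000.

\bibitem{BBG2019}
G.~Bachmeier, F.~Brandt, C.~Geist, P.~Harrenstein, K.~Kardel, D.~Peters, and H.~G. Seedig.
$k$-majority digraphs and the hardness of voting with a constant number of voters.
\emph{Journal of Computer and System Sciences}, 105:130--157, 2019.

\bibitem{BBH2016}
F.~Brandt, M.~Brill, and P.~Harrenstein.
Tournament solutions.
In \emph{Handbook of Computational Social Choice}, pages 57--84. Cambridge University Press, 2016.

\bibitem{BBSS2018}
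F.~Brandt, M.~Brill, H.~G. Seedig, and W.~Suksompong.
On the structure of stable tournament solutions.
\emph{Economic Theory}, 65(2):483--507, 2018.

\bibitem{BCK2013}
F.~Brandt, M.~Chudnovsky, I.~Kim, G.~Liu, S.~Norin, A.~Scott, P.~Seymour, and S.~Thomass\'e.
A counterexample to a conjecture of Schwartz.
\emph{Social Choice and Welfare}, 40(3):739--743, 2013.

\bibitem{BFHM2010}
F.~Brandt, F.~Fischer, P.~Harrenstein, and M.~Mair.
A computational analysis of the tournament equilibrium set.
\emph{Social Choice and Welfare}, 34(4):597--609, 2010.

\bibitem{BS2013}
F.~Brandt and H.~G. Seedig.
A tournament of order 24 with two disjoint TEQ-retentive sets.
arXiv:1302.5592, 2013.

\bibitem{DT2026}
E.~Dickey and A.~Terzoglou.
The tournament equilibrium set is PSPACE-complete, even under hereditary uniqueness.
arXiv:2611.17312, 2026.

\bibitem{EM1964}
P.~Erd\H{o}s and L.~Moser.
On the representation of directed graphs as unions of orderings.
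\emph{Publications of the Mathematical Institute of the Hungarian Academy of Sciences}, 9:125--132, 1964.

\bibitem{KL1980}
R.~M. Karp and R.~J. Lipton.
Some connections between nonuniform and uniform complexity classes.
In \emph{Proceedings of the 12th ACM Symposium on Theory of Computing}, pages 302--309, 1980.

\bibitem{LLL1996}
G.~Laffond, J.~Lain\'e, and J.-F. Laslier.
Composition-consistent tournament solutions and social choice functions.
\emph{Social Choice and Welfare}, 13(1):75--93, 1996.

\bibitem{LLL1993}
G.~Laffond, J.-F. Laslier, and M.~Le~Breton.
More on the tournament equilibrium set.
\emph{Math\'ematiques informatique et sciences humaines}, 123:37--44, 1993.

\bibitem{Ogihara1995}
M.~Ogihara.
Polynomial-time membership comparable sets.
\emph{SIAM Journal on Computing}, 24(5):1068--1081, 1995.

\bibitem{Schwartz1990}
T.~Schwartz.
Cyclic tournaments and cooperative majority voting: A solution.
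\emph{Social Choice and Welfare}, 7(1):19--29, 1990.

\bibitem{Yang2016}
Y.~Yang.
A further step towards an understanding of the tournament equilibrium set.
arXiv:1611.03991, 2016.

\end{thebibliography}

\end{document}
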